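# Invasion speed and asymptotic shape for two competing tissues with non-overlapping constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two cell populations which move under a common pressure and stop proliferating at different homeostatic pressures. The pressure law may be singular, as required by a non-overlapping constraint, or incompressible. Travelling waves for this system are well known, but it has no comparison principle and its flat fronts may be unstable. We prove that, in every dimension and for all mobilities, any nonzero amount of the stronger population expels the other one from a ball which expands at least at the speed $c^*$ of the wave. For the incompressible model with equal mobilities, we show that the ball has the slowest growth among all tumours of given volume. Under a stability condition, every compactly supported tumour becomes round, with radius $c^*t-(d-1)\beta\log t+O(1)$ for an explicit $\beta$. For the singular pressure law, the large time limit of the speed then commutes with the incompressible limit.

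## 1. Introduction

In mechanical models of tissue growth, cells move down the pressure gradient and proliferate until the pressure reaches a homeostatic value. For one population growing into empty space, the incompressible limit of such a model is a Hele-Shaw problem [20]. Hecht and Vauchelet [15] proved this for the singular law $p=\epsilon n/(1-n)$, which keeps the density below the packing value $1$.

In an organism, however, a tumour has to take its room from a host tissue. With $n_1$ the density of the tumour and $n_2$ that of the host, the model becomes

$$\partial_t n_i-\mu_i\nabla\cdot(n_i\nabla p)=n_iG_i(p),\qquad i=1,2,\tag{1.1}$$

$$n_1+n_2=N(p),\tag{1.2}$$

on $(0,\infty)\times\mathbb R^d$, with mobilities $\mu_i>0$. The law of [15] is $N(p)=p/(p+\epsilon)$, and its incompressible limit is $N\equiv1$. The growth rate $G_i$ vanishes at the homeostatic pressure $P_i$. Basan et al. [4] proposed that these pressures decide the competition: if $P_1>P_2$, the tumour grows at a pressure at which the host dies, and should replace it.

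The mathematical theory has mostly addressed existence and the incompressible limit [6, 8, 11, 14, 16], and travelling waves [7, 13, 19, 22]. To our knowledge, it has not been proved that solutions of the Cauchy problem invade at the speed of these waves.

For scalar equations, spreading speeds and their logarithmic corrections are obtained from the comparison principle [2, 12]. This tool is not available for (1.1)–(1.2), because adding tumour cells raises the pressure, which slows their neighbours' growth and pushes some of them backwards. Moreover, flat fronts can break into fingers, either when the mobilities differ [19] or when the two tissues respond differently to pressure [24].

We show that these instabilities cannot slow the invasion: the speed of the flat wave is a lower bound for every weak solution. In the stable incompressible regime we obtain the matching upper bound and locate the front up to a bounded error.

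The results are stated in Section 2. Section 3 contains an entropy inequality and its first consequences, and Section 4 the lower bound on the speed. Section 5 treats the incompressible model. Section 6 returns to the singular pressure law.

## 2. Main results

We assume that $P_2<P_1$ and that, for some $\gamma>0$,

$$\begin{cases}G_i\in C^2([P_2,P_1]),\quad G_i'\le-\gamma,\quad G_i(P_i)=0,\\ N\in C^2([P_2,P_1]),\quad N>0,\quad\text{and either }N'>0\text{ or }N\equiv1.\end{cases}\tag{2.1}$$

For the initial data we assume

$$\begin{cases}n_i^{ini}\ge0,\quad n_1^{ini}\not\equiv0,\quad N(P_2)\le n_1^{ini}+n_2^{ini}\le N(P_1),\\ n_1^{ini}+n_2^{ini}-N(P_2)\in L^2(\mathbb R^d).\end{cases}\tag{2.2}$$

The two populations may be mixed in any way, and the tumour may be arbitrarily small.

A *weak solution* is a triple with $n_i\ge0$ weakly-$*$ continuous in time, $P_2\le p\le P_1$ and $\nabla p\in L^2_{loc}([0,\infty)\times\mathbb R^d)$, which satisfies (1.1) in distributions, (1.2) almost everywhere, and the initial condition. The bounds on $p$ are those given by the maximum principle. We do not discuss existence, for which we refer to the works cited above, and we do not need uniqueness.

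Let $\mathcal A$ be the set of $\phi\in C^1([P_2,P_1])$ with $\phi'>0$, $\phi(P_2)=0$ and $\phi(P_1)=1$. For $\phi\in\mathcal A$, set

$$\sigma=2N\sqrt{\phi'\min\{\mu_1(1-\phi)G_1,\ \mu_2\phi|G_2|\}},\qquad c[\phi]=\frac{\int_{P_2}^{P_1}\sigma\,dp}{\int_{P_2}^{P_1}N\phi'\,dp}.$$

**Proposition 2.1.** *There are $c^*>0$ and a decreasing profile $W$, with $W(-\infty)=P_1$ and $W(+\infty)=P_2$, such that*

$$p=W(\xi),\quad n_1=N(W)\mathbf 1_{\xi<0},\quad n_2=N(W)\mathbf 1_{\xi>0},\qquad \xi=x_1-c^*t,$$

*solves (1.1)–(1.2). Its speed is*

$$c^*=\sup_{\phi\in\mathcal A}c[\phi].\tag{2.3}$$

We write $p_*=W(0)$. The main result is the following.

**Theorem 2.2.** *Let $d\ge1$ and $\mu_1,\mu_2>0$, and assume (2.1)–(2.2). For every weak solution and every $0<c<c^*$, there are $C,\kappa>0$ such that, for all $t\ge0$,*

$$\int_{|x|\le ct}\big(n_2+|n_1-N(P_1)|^2\big)(t)\,dx+\int_t^{t+1}\!\!\int_{|x|\le ct}\big(|P_1-p|^2+|\nabla p|^2\big)\,dx\,ds\le Ce^{-\kappa t}.\tag{2.4}$$

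We next take $N\equiv1$, $\mu_1=\mu_2=1$ and $n_1^{ini}$ compactly supported. Define the volume radius $r(t)$ by $|B_{r(t)}|=\int n_1(t)$. Let $R(t)$ be the smallest radius such that $n_1(t)$ vanishes outside $B_{R(t)}$. Let $V(\varrho)$ be the speed of the boundary of the spherical tumour $n_1=\mathbf 1_{B_\varrho}$. Finally, set $J=G_1-G_2>0$ and

$$\beta=\frac{|G_2(p_*)|\,I_1-G_1(p_*)\,I_2}{(c^*)^2J(p_*)},\qquad I_1=\int_{-\infty}^0|W'|^2,\quad I_2=\int_0^\infty|W'|^2.$$

The stability condition is

$$G_2\text{ is convex and }J\text{ is nondecreasing.}\tag{2.5}$$

**Theorem 2.3.** *In this setting, every weak solution has the following properties.*

*(i) We have $r'(t)\ge V(r(t))$ for almost every $t$.*

*(ii) If (2.5) holds, there are constants $r_\infty\le R_\infty$ such that, as $t\to\infty$,*

$$r(t)=c^*t-(d-1)\beta\log t+r_\infty+o(1),\qquad R(t)=c^*t-(d-1)\beta\log t+R_\infty+o(1).$$

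*In particular, $\|n_1(t)-\mathbf 1_{B_{R(t)}}\|_{L^1}\le Ct^{d-1}$ for $t\ge1$.*

*(iii) Let (2.5) hold and $d\ge2$, and define $z$ by $W'=-z(W)$. Then, for $T\ge2$,*

$$\int_1^T t^{1-d}\int_{\mathbb R^d}\Big|\nabla p+z(p)\frac x{|x|}\Big|^2dx\,dt\le C\log T.$$

The integrand in (iii) vanishes when $p$ is a translate of $W$ along each ray, whereas a front with another profile would contribute an amount of order $T$. Thus (iii) expresses convergence to the wave on average over times and directions.

**Theorem 2.4.** *Let $P_2>0$, $N(p)=p/(p+\epsilon)$ and $\mu_1=\mu_2=1$, and assume (2.1) and (2.5). Let $c_0^*$ be the wave speed for $N\equiv1$. For every $\delta\in(0,c_0^*)$ there is $\epsilon_0>0$ with the following property. If $\epsilon<\epsilon_0$, every weak solution with data (2.2) and $n_1^{ini}$ compactly supported satisfies (2.4) with $c=c_0^*-\delta$, and, for some $C$,*

$$n_1(t,x)=0\qquad\text{for }|x|\ge(c_0^*+\delta)t+C.$$

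**Affine rates.** For $G_i=\gamma_i(P_i-p)$ and $\ell_i=\gamma_i^{-1/2}$, the constants of Theorem 2.3 are

$$c^*=\frac{P_1-P_2}{\ell_1+\ell_2},\qquad\beta=\frac{\ell_1-\ell_2}2,$$

and (2.5) means $\gamma_1\le\gamma_2$. A formal linearization around the flat front gives, for the transverse frequency $k$, the growth rate $G_1(p_*)-J(p_*)\lambda_1/(\lambda_1+\lambda_2)$ with $\lambda_i=(\gamma_i+k^2)^{1/2}$. It is positive for all $k\ne0$ when $\gamma_1>\gamma_2$. So (2.5) is exactly the range of linear stability; see also [24].

**The viscous model.** In the incompressible limit of the one-population model with viscosity $\nu$ and growth rate $G$ [17, 21], the tumour $\Omega(t)$ moves with velocity $-\nabla w$, where

$$-\nu\Delta w+w=H(w)\mathbf 1_{\Omega(t)},\qquad H=(I-\nu G)^{-1}.$$

This is the setting of Theorem 2.3 with $G_2(w)=-w/\nu$ and $J=H/\nu$. If $G$ is $C^2$ and $G'<0$, condition (2.5) holds. Theorem 2.3 therefore gives the asymptotic shape for that model too.

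**What remains open.** We do not prove an exactly matching upper bound when $N'>0$ or $\mu_1\ne\mu_2$. In the unstable regimes we do not expect one.

**Origin of the arguments.** Formula (2.3) adapts the variational principle of Benguria and Depassier [5] for scalar waves. The wave speed for segregated populations is also studied in [13]. Lower bounds on burning rates which combine reaction and dissipation appear in [9]. The new point here is that the multiplier $\phi$ generates an entropy for the time-dependent system, whose dissipation detects the sharp speed. Theorem 2.3 uses Talenti's symmetrization [23], applied to congested dynamics in [10], and a reflection argument of Alexandrov type. The integrand in (iii) is a version of the shape defect function of [1].

## 3. A priori estimates

Below, $C$ and $\kappa$ denote positive constants which do not depend on $t$.

### 3.1 An entropy inequality

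Fix $\phi\in\mathcal A$. Set $\phi_1=\phi-1$, $\phi_2=\phi$ and $a_i=-\phi_iG_i\ge0$, and define

$$\Theta=n_2+\int_p^{P_1}(1-\phi)N',\qquad\Theta_0=\int_{P_2}^{P_1}N\phi',\qquad\mathcal D=\sum_{i=1}^2n_i\big(\mu_i\phi'(p)|\nabla p|^2+a_i(p)\big).$$

The entropy $\Theta$ is nonnegative. It equals $0$ in the homeostatic tumour and $\Theta_0$ in the homeostatic host. Indeed, integration by parts and (1.2) give

$$\Theta=\Theta_0-n_1+\int_{P_2}^p\phi N'.\tag{3.1}$$

Both $|\phi_i|$ and $|G_i|$ are comparable to $|p-P_i|$. Hence

$$C^{-1}\mathcal D\le|\nabla p|^2+\sum_in_i(p-P_i)^2\le C\mathcal D.\tag{3.2}$$

Since $n_1+n_2\ge N(P_2)>0$, it follows that

$$\Theta+(P_1-p)^2\le C(n_2+\mathcal D).\tag{3.3}$$

**Lemma 3.1.** *There is $C_0$ such that, for all $y\in\mathbb R^d$ and $\lambda>0$, the weight $\psi=e^{-\lambda|x-y|}$ satisfies*

$$\frac d{dt}\int\psi\,\Theta\le-(1-C_0\lambda)\int\psi\,\mathcal D.\tag{3.4}$$

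**Proof.** Multiply the sum of the two equations (1.1) by $\phi_1(p)$ and add the equation for $n_2$. This gives

$$\partial_t\Theta=\nabla\cdot F-\mathcal D,\qquad F=\sum_i\mu_in_i\phi_i(p)\nabla p.\tag{3.5}$$

When $N'>0$, the chain rule is justified because $N(p)\in L^2_tH^1_{loc}$ and $\partial_tN(p)\in L^2_tH^{-1}_{loc}$. When $N\equiv1$, the summed equation contains no time derivative.

By (3.2), $|F|\le C\sqrt{\mathcal D}$ and $|F|\le C_0\mathcal D$. Testing (3.5) with the square of a cut-off function and using the first bound, we get $\sup_y\int_0^T\int_{B_1(y)}\mathcal D<\infty$. Thus $\psi$ is an admissible test function, and (3.4) follows from the second bound. ∎

### 3.2 The travelling wave

**Proof of Proposition 2.1.** *1st step: existence.* Let $c\ge0$. On the side occupied by population $i$, the flux $q=-\mu_iN(W)W'$ of a wave of speed $c$ satisfies $q'=c\,(N(W))'+N(W)G_i(W)$.

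The point $(W,q)=(P_i,0)$ is a saddle of this planar system, since the linearization has determinant $G_i'(P_i)/\mu_i<0$. Its separatrix in $\{q>0,\ P_2<W<P_1\}$ is a graph $q_i(p)$. This graph vanishes linearly at $P_i$, depends continuously on $c$, and solves

$$\frac{dq_i}{dp}=cN'-\frac{\mu_iN^2G_i}{q_i}.\tag{3.6}$$

It stays positive on the rest of $[P_2,P_1]$, because the singular term pushes it away from zero as $p$ moves away from $P_i$.

By (3.6), $q_1-q_2$ is strictly decreasing. It changes sign, so it vanishes at a single point $p_*$, which depends continuously on $c$. The two branches glued at $p_*$ form a weak solution if the interface moves with the cells, that is, if

$$q_1(p_*)=cN(p_*).\tag{3.7}$$

The left side is the larger one for $c=0$. It is the smaller one for large $c$, since (3.6) gives $q_1^2\le2\int_{P_2}^{P_1}\mu_1N^2G_1$. Hence (3.7) holds for some $c=c^*>0$.

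*2nd step: the formula.* Write $q=q_i$, with $i=2$ for $p<p_*$ and $i=1$ for $p>p_*$. Along the wave, consider $Q=c^*\Theta-\phi_iq$ as a function of $p$. It is continuous at $p_*$ by (3.7), and $Q(P_1)=0$, $Q(P_2)=c^*\Theta_0$. By (3.6), $Q'=-\phi'q-\mu_iN^2a_i/q$. Therefore

$$c^*\Theta_0=\int_{P_2}^{P_1}\Big(\phi'q+\frac{\mu_iN^2a_i}q\Big)dp\ge\int_{P_2}^{P_1}2N\sqrt{\phi'\mu_ia_i}\,dp\ge\int_{P_2}^{P_1}\sigma\,dp,\tag{3.8}$$

so that $c^*\ge c[\phi]$.

To obtain equality, solve

$$\phi'=\mu_iN^2a_i/q^2\tag{3.9}$$

on both sides of $p_*$, starting from the value $\phi(p_*)\in(0,1)$ for which $\mu_1a_1(p_*)=\mu_2a_2(p_*)$. The equation is linear for $\phi$ below $p_*$ and for $1-\phi$ above. Its coefficient $\mu_iN^2|G_i|/q^2$ is not integrable at $P_i$, so $\phi$ increases from $0$ to $1$.

Since $a_1$ decreases and $a_2$ increases, the minimum in $\sigma$ is attained at the index $i$. Both inequalities in (3.8) are then equalities. This $\phi$ is absolutely continuous, and approximating $\phi'$ in $L^1$ by positive continuous functions proves (2.3). ∎

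### 3.3 Local takeover

We first show that the host disappears from every fixed ball.

**Lemma 3.2.** *There is $\kappa>0$ such that, for every $\varrho>0$,*

$$\int_0^\infty e^{\kappa t}\int_{B_\varrho}(\Theta+\mathcal D)\,dx\,dt<\infty.$$

**Proof.** Let $\lambda_0=1/(2C_0)$, and let $\langle\cdot\rangle_y$ be the average for the probability measure proportional to $e^{-\lambda_0|x-y|}dx$. Set $Y_y(t)=\langle\Theta(t)\rangle_y$. By (3.4),

$$Y_y'\le-\tfrac12\langle\mathcal D\rangle_y.\tag{3.10}$$

*1st step.* We claim that

$$\min\{\langle n_1\rangle_y,\,Y_y\}\le C\langle\mathcal D\rangle_y.\tag{3.11}$$

The exponential measure satisfies a Poincaré inequality [3]. With $\bar p=\langle p\rangle_y$, it gives $\langle(p-\bar p)^2\rangle_y\le C\langle|\nabla p|^2\rangle_y$. By (3.2),

$$\langle n_i\rangle_y(\bar p-P_i)^2\le C\langle\mathcal D\rangle_y,\qquad i=1,2.$$

For at least one $i$ we have $|\bar p-P_i|\ge(P_1-P_2)/2$, and hence $\langle n_i\rangle_y\le C\langle\mathcal D\rangle_y$. If $i=1$, this is (3.11). If $i=2$, we conclude with (3.3).

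*2nd step.* We claim that $Y_y(t_0)<\Theta_0$ for some $y$ and $t_0$. Suppose not. By (3.1), (3.10) and (2.1),

$$\tfrac12\int_0^\infty\langle\mathcal D\rangle_y\,dt\le Y_y(0)-\Theta_0\le C\big\langle|n_1^{ini}+n_2^{ini}-N(P_2)|^2\big\rangle_y.$$

Integration in $y$ and (2.2) give $\int_0^\infty\int\mathcal D<\infty$.

Since $Y_y\ge\Theta_0$ and $n_1$ is bounded, (3.11) gives $\langle n_1\rangle_y\le C\langle\mathcal D\rangle_y$. Hence $\int n_1(t)\le C\int\mathcal D(t)$ for almost every $t$.

On the other hand, $G_1\ge0$ on $[P_2,P_1]$, so that for $\psi=e^{-\lambda|x|}$,

$$\frac d{dt}\int\psi n_1\ge-C\lambda\int\psi\,(n_1+\mathcal D).$$

Integrating in time and letting $\lambda\to0$, we find $\int n_1(t)\ge\int n_1^{ini}>0$. This contradicts the time integrability of $\int\mathcal D$.

*3rd step.* For $t\ge t_0$, (3.1) and (3.10) give $\langle n_1\rangle_y\ge\Theta_0-Y_y(t_0)>0$ and $Y_y\le\Theta_0$. Then (3.10) and (3.11) yield $Y_y'\le-2\kappa Y_y$ for some $\kappa>0$. Thus $Y_y(t)$ and $\int_t^{t+1}\langle\mathcal D\rangle_y\,ds$ are $O(e^{-2\kappa t})$, which proves the lemma. ∎

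## 4. Invasion at the speed of the wave

**Proof of Theorem 2.2.** By (2.3), we may choose $\phi\in\mathcal A$ and $c<c_1<c_2<c[\phi]$. Set

$$M(p)=\int_p^{P_1}\sigma,\qquad\text{so that}\quad M(P_2)=c[\phi]\,\Theta_0.$$

*1st step: pointwise bounds.* Whatever the local composition of the tissue, the arithmetic-geometric inequality gives

$$\mathcal D\ge\sum_i2n_i\sqrt{\mu_i\phi'a_i}\,|\nabla p|\ge\sigma(p)|\nabla p|=|\nabla M(p)|.\tag{4.1}$$

We also have

$$c_2\Theta-C\mathcal D\le M(p)\le C(P_1-p)^2\le C(\Theta+\mathcal D).\tag{4.2}$$

The upper bounds follow from $\sigma\le C(P_1-p)$ and (3.3). For the lower bound, (3.1) and continuity give $\delta>0$ such that $c_2\Theta\le M(p)$ when $p\le P_2+\delta$. When $p>P_2+\delta$, (3.2) gives $n_2\le C\mathcal D$, and hence $\Theta\le C\mathcal D$ by (3.3).

*2nd step: the weighted estimate.* Let $0<\lambda<1$, and set

$$\psi=e^{-\lambda|x|},\qquad Z(t)=\int\psi\,\Theta,\qquad\varrho=\frac d{\lambda^2},\qquad e(x)=\frac x{\max\{|x|,\varrho\}}.$$

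Then $|e|\le1$, $\nabla\cdot e\le\lambda^2$ and $e\cdot\nabla\psi=-\lambda|e|\psi$. By (4.1),

$$\int\psi\,\mathcal D\ge\int\psi\,e\cdot\nabla M(p)=\int\psi M(p)\,(\lambda|e|-\nabla\cdot e)\ge(\lambda-\lambda^2)\int\psi M(p)-\lambda\int_{B_\varrho}M(p).$$

With (4.2), this becomes

$$(1+C\lambda)\int\psi\,\mathcal D\ge\lambda(1-\lambda)c_2Z-C\int_{B_\varrho}(\Theta+\mathcal D),$$

where $C$ does not depend on $\lambda$. We insert this into (3.4). For $\lambda$ small enough,

$$Z'\le-\lambda c_1Z+C\int_{B_\varrho}(\Theta+\mathcal D).$$

We also require $\lambda\le\lambda_0$ and $\lambda c_1\le\kappa$, with $\kappa$ from Lemma 3.2. Then $Z(t)\le Ce^{-\lambda c_1t}$, and (3.4) gives the same bound for $\int_t^{t+1}\int\psi\,\mathcal D$.

Since $\psi\ge e^{-\lambda ct}$ on $B_{ct}$, we obtain

$$\int_{B_{ct}}\Theta(t)+\int_t^{t+1}\!\!\int_{B_{ct}}(\Theta+\mathcal D)\le Ce^{-\lambda(c_1-c)t}.$$

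Finally, $n_2+|n_1-N(P_1)|^2\le C\Theta$ by (1.2) and (2.1). Together with (3.2) and (3.3), this proves (2.4). ∎

## 5. The incompressible model

In this section $N\equiv1$ and $\mu_1=\mu_2=1$. Adding the two equations (1.1) gives

$$-\Delta p=n_1G_1(p)+(1-n_1)G_2(p)=G_2(p)+n_1J(p).\tag{5.1}$$

The right side has derivative at most $-\gamma$ in $p$ and is increasing in $n_1$. Hence the maximum principle holds for bounded solutions, in $\mathbb R^d$ and in half-spaces. Each measurable $0\le n_1\le1$ determines a unique solution with values in $[P_2,P_1]$, and this solution is nondecreasing in $n_1$. Its gradient is bounded and Hölder continuous, with constants independent of $n_1$.

For $n_1=\mathbf 1_{\{x\cdot e<a\}}$ with $|e|=1$, the solution is $W(x\cdot e-a)$. By comparison, $p-P_2$ and $\nabla p$ decay exponentially when $n_1$ has compact support. For $n_1=\mathbf 1_{B_\varrho}$, the solution $U_\varrho$ is radial and decreasing, and $V(\varrho)=-U_\varrho'(\varrho)$ is positive and continuous in $\varrho$.

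We shall use the following elementary fact, which holds for any $N$. Let $\varphi(x)=|x|$ or $\varphi(x)=x\cdot e$, let $\nabla p\in L^1(t_0,t_1;L^\infty)$, and let $v\ge0$ be integrable in time.

> **(T)** If $n_1(t_0)=0$ on $\{\varphi>a\}$, and $-\nabla p\cdot\nabla\varphi\le v(t)$ on $\{n_1>0,\ \varphi>a\}$ for $t_0<t<t_1$, then $n_1(t)=0$ on $\{\varphi>a+\int_{t_0}^tv\}$.

To see this, test (1.1) with $e^{-|x|}\min\{(\varphi-a-\int_{t_0}^tv)_+,1\}$ and apply Gronwall's lemma. In particular, the support of $n_1$ grows at a bounded speed.

### 5.1 The ball has the slowest growth

**Lemma 5.1.** *Let $0\le n_1\le1$ have compact support, with $\int n_1=|B_\varrho|=m$, and let $p$ solve (5.1). Then*

$$\int n_1G_1(p)\ge|\partial B_\varrho|\,V(\varrho).$$

**Proof.** Integrating (5.1) gives

$$\Gamma:=\int n_1G_1(p)=\int(1-n_1)|G_2(p)|.$$

Let $p^\#(s)$, $s>0$, be the decreasing rearrangement of $p$, and set

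$$A(s)=\int_0^sG_1(p^\#),\qquad B(s)=\int_s^\infty|G_2(p^\#)|.$$

Since $G_1$ decreases and $|G_2|$ increases, the bathtub principle gives $\Gamma\ge A(m)$ and $\Gamma\ge B(m)$.

Let $w(s)$ be the square of the perimeter of a ball of volume $s$. The function $p^\#$ is locally absolutely continuous, and Talenti's inequality [23] states that

$$-w(s)\,(p^\#)'(s)\le\int_{\{p>p^\#(s)\}}(-\Delta p)\qquad\text{for almost every }s.$$

Where $(p^\#)'(s)<0$, the domain of integration has measure $s$. Using $G_2(p)\le-\Delta p\le G_1(p)$ and $\int\Delta p=0$, we deduce

$$-w\,(p^\#)'\le\min\{A,B\}\qquad\text{almost everywhere}.\tag{5.2}$$

Let $p_0^\#$, $A_0$, $B_0$ be the same objects for $U_\varrho$. Then $-w\,(p_0^\#)'$ equals $A_0$ on $(0,m)$ and $B_0$ on $(m,\infty)$. Moreover $A_0(m)=B_0(m)=|\partial B_\varrho|V(\varrho)$.

Suppose that $\Gamma<|\partial B_\varrho|V(\varrho)$, and set $\delta=p^\#-p_0^\#$.

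Let $(s_0,m]$ be the maximal interval on which $A<A_0$. The difference $A-A_0$ vanishes at $s_0$, so its derivative is negative somewhere in this interval, and $\delta>0$ at such a point. By (5.2), $w\delta'\ge A_0-A>0$ almost everywhere on the interval. Hence $\delta(m)>0$.

Similarly, let $[m,s_1)$, with $s_1\le\infty$, be the maximal interval on which $B<B_0$. The difference $B-B_0$ tends to zero at $s_1$, so its derivative is positive somewhere in this interval, and $\delta<0$ at such a point. By (5.2), $w\delta'\ge B_0-B>0$ almost everywhere on the interval. Hence $\delta(m)<0$, a contradiction. ∎

### 5.2 The speed of the outermost cells

**Lemma 5.2.** *Assume (2.5). Let $K$ be a ball $B_\varrho$ or a half-space, let $0\le n_1\le\mathbf 1_K$, and let $p$ solve (5.1). Let $x_0\in\partial K$, with outward normal $e$. Then $-e\cdot\nabla p(x_0)$ is at most $V(\varrho)$ in the first case, and at most $c^*$ in the second.*

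**Proof.** Let $U$ be the solution for $n_1=\mathbf 1_K$, so that $u=U-p\ge0$. Let $\mathbb H=\{(x-x_0)\cdot e<0\}$, which contains $K$. For a function $f$, denote by $\bar f$ its composition with the reflection across $\partial\mathbb H$.

In $\mathbb H$ we have $\bar n_1=0\le n_1$. The maximum principle gives $p\ge\bar p$ in $\mathbb H$, and likewise $U\ge\bar U$.

Subtracting the equations for $U$ and $p$, we find $-\Delta u+bu=S$, where

$$b=-\int_0^1G_2'\big(sp+(1-s)U\big)\,ds\ge\gamma,\qquad S=\mathbf 1_KJ(U)-n_1J(p).$$

Since $J$ is positive and nondecreasing, $S\ge0$, and $S=0$ outside $\mathbb H$. Since $G_2$ is convex, $b\le\bar b$ in $\mathbb H$. Therefore

$$-\Delta(u-\bar u)+\bar b\,(u-\bar u)=S+(\bar b-b)u\ge0\qquad\text{in }\mathbb H.$$

The function $u-\bar u$ is bounded and vanishes on $\partial\mathbb H$, so it is nonnegative in $\mathbb H$. Hence $e\cdot\nabla u(x_0)\le0$, that is, $-e\cdot\nabla p(x_0)\le-e\cdot\nabla U(x_0)$. ∎

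### 5.3 The speed of a large sphere

**Lemma 5.3.** *As $\varrho\to\infty$,*

$$V(\varrho)=c^*\Big(1-\frac{(d-1)\beta}\varrho\Big)+O(\varrho^{-2}).$$

**Proof.** Consider $W(|x|-\varrho)$, modified by a cut-off in $B_2$ so that it equals $P_1$ in $B_1$. Since $W$ approaches its limits exponentially, this function solves the equation for $U_\varrho$ with an error $O(\varrho^{-1}e^{-\eta||x|-\varrho|})$ for some $\eta>0$.

For small $\eta$, a smoothed multiple of this error bound is a supersolution for $-\Delta+\gamma$. The maximum principle and local gradient estimates give

$$|U_\varrho(s)-W(s-\varrho)|+|U_\varrho'(s)-W'(s-\varrho)|\le C\varrho^{-1}e^{-\eta|s-\varrho|}.\tag{5.3}$$

Multiplying the radial equation by $U_\varrho'$ and integrating on each side of $\varrho$, we get

$$\frac{V^2}2=\int_{U_\varrho(\varrho)}^{U_\varrho(0)}G_1-(d-1)\int_0^\varrho\frac{|U_\varrho'|^2}s\,ds=\int_{P_2}^{U_\varrho(\varrho)}|G_2|+(d-1)\int_\varrho^\infty\frac{|U_\varrho'|^2}s\,ds.$$

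For the flat wave, the same computation gives $(c^*)^2/2=\int_{p_*}^{P_1}G_1=\int_{P_2}^{p_*}|G_2|$.

Set $\theta=U_\varrho(\varrho)-p_*$. By (5.3), both $\theta$ and $V-c^*$ are $O(\varrho^{-1})$. Up to errors $O(\varrho^{-2})$, we therefore have

$$c^*(V-c^*)=-G_1(p_*)\,\theta-\frac{(d-1)I_1}\varrho=|G_2(p_*)|\,\theta+\frac{(d-1)I_2}\varrho.$$

Eliminating $\theta$ gives the result. ∎

### 5.4 Proof of Theorem 2.3

*1st step: the radii.* Let $m(t)=\int n_1(t)$. Then $m'=\int n_1G_1(p)$ and $m'=|\partial B_r|\,r'$, so (i) follows from Lemma 5.1. With $\mathcal T(\varrho)=\int_1^\varrho ds/V(s)$, this says that $\mathcal T(r(t))-t$ is nondecreasing.

Assume now (2.5). By (T), the support of $n_1$ stays in the closed ball of radius $R(t)+C\tau$ during $[t,t+\tau]$. Apply Lemma 5.2 to this ball. By the uniform continuity of $\nabla p$ in $x$, the radial velocity on $\{R(t)\le|x|\le R(t)+C\tau\}$ is at most $V(R(t))+o(1)$ as $\tau\to0$. Using (T) again,

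$$R(t+\tau)\le R(t)+\tau V(R(t))+o(\tau),$$

locally uniformly in $t$. Summing over fine partitions shows that $\mathcal T(R(t))-t$ is nonincreasing.

Since $r\le R$, both monotone quantities have finite limits. By Lemma 5.3,

$$c^*\mathcal T(\varrho)=\varrho+(d-1)\beta\log\varrho+\text{const}+o(1).$$

This gives the expansions in (ii). The $L^1$ bound follows from $\|n_1-\mathbf 1_{B_R}\|_{L^1}=|B_R|-|B_r|$.

*2nd step: the profile.* Here $q=z$ and $zz'=-G_i$. The solution of (3.9) is therefore

$$\phi=\phi(p_*)\frac z{c^*}\ \text{ on }[P_2,p_*],\qquad1-\phi=(1-\phi(p_*))\frac z{c^*}\ \text{ on }[p_*,P_1].$$

It belongs to $\mathcal A$: indeed $|z'|$ tends to $|G_i'(P_i)|^{1/2}>0$ at $P_i$, and $\phi'$ is continuous at $p_*$ by the choice of $\phi(p_*)$. For this $\phi$,

$$\min\{a_1,a_2\}=\phi'z^2,\qquad\sigma=2\phi'z,\qquad M(P_2)=c^*.$$

With $e=x/|x|$, it follows that

$$\mathcal D\ge\phi'\big(|\nabla p|^2+z^2\big)=\phi'\,|\nabla p+ze|^2+e\cdot\nabla M(p).$$

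Now $\Theta=1-n_1$, so (3.5) gives $\int\mathcal D=m'$. Since $M\le c^*$,

$$\int e\cdot\nabla M(p)=(d-1)\int\frac{c^*-M(p)}{|x|}\ge c^*|\partial B_r|-(d-1)\int_{B_r}\frac{M(p)}{|x|}.$$

We split the last integral in two. By (4.2) and (ii), the part over $B_r\setminus B_{r/2}$ is at most $C(r^{d-2}+m'/r)$. The part over $B_{r/2}$ is at most $C(\int_{B_{r/2}}M(p))^{1-1/d}$, which is integrable in time by (4.2) and Theorem 2.2.

Dividing by $|\partial B_r|$, we obtain

$$\frac\kappa{|\partial B_r|}\int|\nabla p+z(p)e|^2\le r'-c^*+\frac{C(1+r')}r+f(t),\qquad f\in L^1(1,\infty).$$

Integrating over $[1,T]$ and using (ii) proves (iii). ∎

## 6. The singular pressure law

**Proof of Theorem 2.4.** Formula (2.3) gives

$$\frac{N(P_2)}{N(P_1)}\,c_0^*\le c^*\le\frac{N(P_1)}{N(P_2)}\,c_0^*.$$

Thus $c^*=c_0^*+O(\epsilon)$, and the first assertion follows from Theorem 2.2. It remains to bound the support.

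*1st step: uniform regularity.* Let $\epsilon\le1$, $s=t/\epsilon$ and $w=-1/(p+\epsilon)$, so that $N(p)=1+\epsilon w$. The sum of the equations (1.1) becomes

$$\partial_sw=\nabla\cdot\big(p(p+\epsilon)\nabla w\big)+n_1G_1(p)+n_2G_2(p).\tag{6.1}$$

Since $P_2>0$, this equation is uniformly parabolic, with a bounded source. The De Giorgi–Nash estimate makes its coefficient Hölder continuous, and the Schauder estimates for equations in divergence form then apply [18].

After parabolic rescaling, they give $|\nabla p|\le C(1+s^{-1/2})$. They also show that $p$ and $\nabla p$ are Hölder continuous in $(s,x)$ for $s\ge1$. All constants are independent of $\epsilon$ and of the solution.

*2nd step: the velocity on a supporting hyperplane.* We claim that the following holds for $\epsilon$ small enough. If $t_0\ge1$, $|e|=1$ and $n_1=0$ on $[0,t_0]\times\{x\cdot e>a\}$, then

$$-e\cdot\nabla p(t_0,x)\le c_0^*+\delta/2\qquad\text{whenever }x\cdot e=a.\tag{6.2}$$

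Otherwise there is a sequence of counterexamples with $\epsilon\to0$. We translate the bad points to $(s,x)=(0,0)$ and rotate so that $e$ is fixed. Along a subsequence, $p$ and $\nabla p$ converge locally uniformly on $(-\infty,0]\times\mathbb R^d$, and $n_1$ converges weakly-$*$.

Since $\partial_sn_1=\epsilon\big(\nabla\cdot(n_1\nabla p)+n_1G_1(p)\big)$, the limit of $n_1$ is independent of $s$. It satisfies $0\le n_1\le\mathbf 1_{\{x\cdot e<0\}}$. The limit of (6.1) is

$$p^{-2}\partial_sp=\Delta p+G_2(p)+n_1(x)J(p).$$

Let $\bar p$ be the solution of (5.1) for this $n_1$. Then $u=p-\bar p$ solves $\partial_su=p^2(\Delta u-bu)$ with $b\ge\gamma$. By the maximum principle,

$$\|u(0)\|_\infty\le e^{-\gamma P_2^2S}\|u(-S)\|_\infty\qquad\text{for all }S>0.$$

Hence $p(0,\cdot)=\bar p$. Lemma 5.2 gives $-e\cdot\nabla p(0,0)\le c_0^*$, a contradiction.

*3rd step: conclusion.* Let $a(t)$ be the least $a$ such that $n_1=0$ on $[0,t]\times\{x\cdot e>a\}$. By the first step and (T), $a(1)$ is bounded uniformly in $e$, and $a(t+\tau)\le a(t)+C\tau$ for $t\ge1$.

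During $[t,t+\tau]$, apply (6.2) on the hyperplane $x\cdot e=a(t)+C\tau$. If $\tau$ is small, independently of $t$, the Hölder continuity of $\nabla p$ gives $-e\cdot\nabla p\le c_0^*+\delta$ on the strip $a(t)\le x\cdot e\le a(t)+C\tau$. By (T),

$$a(t+\tau)\le a(t)+(c_0^*+\delta)\tau.$$

Iterating, we find $a(t)\le(c_0^*+\delta)t+C$ for every direction $e$. ∎
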